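\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Conf}[1]{{#1}^{\ZZ^d}}
\newcommand{\STOC}[1]{\mathcal S_{#1}}
\newcommand{\co}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Stochastic Cellular Automata:\\ A Formula for the Coupling of Random Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrighi, Schabanel and Theyssier proved that two stochastic cellular automata induce the same distributions exactly when, on every configuration, their random sources admit a coupling under which the two images agree almost surely. Their proof builds a sequence of partial couplings and extracts a limit point. The textbook alternative rests on the disintegration of measures. This paper gives a proof which needs neither. The probability of each pair of cylinders is written down directly, as a signed sum of four infima, and three short verifications show that these numbers form the required coupling. The only result quoted is the extension theorem which already serves to define the model. The proof holds in every dimension and for arbitrary laws of the sources. We also show that the coupling obtained is a Borel function of the configuration, and that no construction can make it a continuous one in general.
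\end{abstract}

\section{Introduction}

\paragraph{A motivation: certifying that two noises are the same.}
A stochastic Cellular Automaton (CA) computes its next configuration $F(c,s)$ by a local rule, from the current configuration $c$ and a configuration $s$ of independent random symbols. Two such automata may use their random symbols in unrelated ways and still produce the same distributions. Arrighi, Schabanel and Theyssier showed that this always has a concrete reason: the two sources can be drawn jointly so that the images themselves coincide \cite[Section~4.1]{AST13}. This \emph{coupling theorem}, first published as the key result of \cite{AST12}, characterizes the equality on which their stochastic simulations are based. It is the subject of the present paper.

\paragraph{A challenge: infinitely many cells must agree at once.}
Making the images agree on a finite window is easy, but the couplings obtained for different windows need not be consistent. The known proofs overcome this with a general existence theorem. In \cite{AST13}, the random words producing a given pattern are ranked and matched through overlapping intervals, the matching is padded into a measure, and a limit point is extracted from the resulting sequence. The finite step can be shortened, by making the sources independent given the pattern, but the extraction and the passage to the limit remain.\\
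The coupling theorem is also a case of the gluing lemma \cite[Lemma~7.6]{Villani}. Quoting that lemma only moves the difficulty to the existence of conditional distributions given an entire infinite configuration; see \cite[Section~1.3]{Bertucci} for a recent exposition. One may instead appeal to Hahn--Banach duality, as Strassen does \cite{Strassen}. A related statement on ultrametric spaces was derived by de~Vink from the max-flow min-cut theorem \cite{deVink}.

\paragraph{Results on the coupling theorem.}
We prove the theorem in full (Theorem~\ref{thm:coupling}) with no approximating couplings, no compactness of a space of measures, no conditional probabilities and no duality theorem. Every valid coupling satisfies an obvious upper bound on each product of two events. We define the coupling by declaring this bound to be attained whenever both events are initial segments of the lexicographic order.\\
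The ingredients have a history. Attaining an upper bound on initial segments is the principle of the Fr\'echet--Hoeffding coupling, on which the interval matching of \cite{AST13} also rests. Its conditional version goes back to Dall'Aglio \cite{DallAglio} (see \cite[Section~4]{DKQ}) and is studied today as the upper product of copulas \cite{Ansari}. The measure we obtain is this conditionally comonotone coupling, so the measure itself is not new. In those works, however, it is defined from conditional distributions. Our contribution is to define it, and to check all its properties, without them. For positivity we use the classical exchange of two sets for their union and intersection, as in Topkis \cite{Topkis}.

\paragraph{Results on the dependence upon the configuration.}
It was observed in \cite{AST13} that the coupling has to vary with $c$. The formula shows at once that it can do so measurably (Corollary~\ref{cor:borel}). A three-state example shows that it cannot always do so continuously (Proposition~\ref{prop:discont}). Hence some infinite operation, here an infimum of real numbers, is present in any construction.

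\paragraph{Plan.}
Section~\ref{sec:basic} fixes the notation for cylinders and measures. Section~\ref{sec:SCA} describes the model. Section~\ref{sec:proof} proves the coupling theorem, and then examines the dependence upon $c$. Section~\ref{sec:recap} compares the available proofs. Section~\ref{sec:open} lists some questions.

\section{Standard Definitions}
\label{sec:basic}

\textit{The dimension $d\geq1$ is arbitrary, except in Proposition~\ref{prop:discont}.}

\medskip
We fix an enumeration $z_1,z_2,\ldots$ of the cells of $\ZZ^d$. Let $\Sigma$ be a finite non-empty alphabet. A word $v=v_1\cdots v_n\in\Sigma^*$ defines the \emph{cylinder}
\[[v]=\{s\in\Conf\Sigma : s_{z_j}=v_j\text{ for }1\leq j\leq n\}.\]
The empty word $\epsilon$ gives the whole space. The \emph{clopen} sets are the finite unions of cylinders. They are stable under union, intersection and complement, and we write $\co E$ for the complement of $E$. The \emph{uniform measure} gives mass $|\Sigma|^{-n}$ to the cylinder of each word of length $n$. We use the Carath\'eodory extension theorem in the following form.

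\begin{fact}\label{fac:ext}
A Borel probability measure on $\Conf\Sigma$ is determined by its values on cylinders. If a function $m:\Sigma_1^*\times\Sigma_2^*\to[0,\infty)$ satisfies $m(\epsilon,\epsilon)=1$ and, for all $v,w$,
\begin{equation}\label{eq:add}
m(v,w)=\sum_{a\in\Sigma_1}m(va,w)=\sum_{b\in\Sigma_2}m(v,wb),
\end{equation}
then there is a unique Borel probability measure $\gamma$ on $\Conf{\Sigma_1}\times\Conf{\Sigma_2}$ with $\gamma([v]\times[w])=m(v,w)$.
\end{fact}

Each alphabet is given a total order. We denote by $v^-$ the union of the cylinders $[u]$ such that $|u|=|v|$ and $u$ is lexicographically smaller than $v$, and we let $v^+=v^-\cup[v]$. Thus $\epsilon^-=\emptyset$ and $\epsilon^+=\Conf\Sigma$. If the letters are $a_1<\cdots<a_k$, then
\begin{equation}\label{eq:chain}
(va_1)^-=v^-,\qquad (va_{j+1})^-=(va_j)^+\quad(1\leq j<k),\qquad (va_k)^+=v^+.
\end{equation}

\section{Stochastic Cellular Automata}
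\label{sec:SCA}

The notions of this section are those of \cite{AST13}.

\begin{definition}
A \emph{stochastic CA} is given by a finite set $Q$ of states, a finite set $R$ of random symbols, two finite neighborhoods $V,V'\subseteq\ZZ^d$ and a local rule $f:Q^V\times R^{V'}\to Q$. Its \emph{explicit global function} $F:\Conf Q\times\Conf R\to\Conf Q$ is
\[F(c,s)_z=f\bigl((c_{z+x})_{x\in V},(s_{z+x})_{x\in V'}\bigr).\]
Its \emph{stochastic global function} maps $c$ to the law $\STOC F(c)$ of $F(c,s)$, where $s$ is uniform in $\Conf R$.
\end{definition}

From now on, $F_1$ and $F_2$ are two stochastic CA sharing the state set $Q$. Their neighborhoods and their sets of random symbols $R_1,R_2$ may differ. We write $\Omega_i=\Conf{R_i}$, and $\nu_i$ for the uniform measure on $\Omega_i$.

\begin{definition}
A Borel probability measure $\gamma$ on $\Omega_1\times\Omega_2$ \emph{couples $F_1$ and $F_2$ on $c$} when:
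\begin{enumerate}
\item its marginals are $\nu_1$ and $\nu_2$;
\item $F_1(c,s)=F_2(c,s')$ for $\gamma$-almost every $(s,s')$.
\end{enumerate}
\end{definition}

\section{From Equal Laws to Equal Images}
\label{sec:proof}

\subsection{Equality of random maps: an explicit coupling}

\begin{theorem}[Arrighi, Schabanel and Theyssier]\label{thm:coupling}
For each configuration $c$, we have $\STOC{F_1}(c)=\STOC{F_2}(c)$ if and only if some measure $\gamma_c$ couples $F_1$ and $F_2$ on $c$. In particular, $\STOC{F_1}=\STOC{F_2}$ if and only if such a measure exists for every $c$.
\end{theorem}

\noindent\emph{Outline of the proof.}
Under a valid coupling, the common image lies either inside a given set $E$ or outside it. So the probability that $s\in A$ and $s'\in B$ is at most
\[\Pr\{s\in A,\ F_1(c,s)\in E\}+\Pr\{s'\in B,\ F_2(c,s')\notin E\}.\]
We call $H(A,B)$ the best of these bounds, and we use $H$ as a joint distribution function.

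\begin{proof}
If $\gamma_c$ exists, the two images are almost surely equal, so their laws $\STOC{F_1}(c)$ and $\STOC{F_2}(c)$ are equal.

Conversely, assume $\STOC{F_1}(c)=\STOC{F_2}(c)$. For clopen sets $A\subseteq\Omega_1$ and $B\subseteq\Omega_2$, define two measures on $\Conf Q$ by
\[\alpha_A(E)=\nu_1\{s\in A:F_1(c,s)\in E\},\qquad \beta_B(E)=\nu_2\{s'\in B:F_2(c,s')\in E\}.\]
They increase with $A$ and $B$, and the hypothesis reads $\alpha_{\Omega_1}=\beta_{\Omega_2}$. With $E$ ranging over the clopen subsets of $\Conf Q$, and for $v\in R_1^*$ and $w\in R_2^*$, put
\begin{align}
H(A,B)&=\inf_E\,\bigl(\alpha_A(E)+\beta_B(\co E)\bigr),\label{eq:H}\\
m(v,w)&=H(v^+,w^+)-H(v^-,w^+)-H(v^+,w^-)+H(v^-,w^-).\label{eq:m}
\end{align}

\emph{Marginals.} Taking $E=\emptyset$ gives $H(A,\emptyset)=0$. Since $\beta_{\Omega_2}=\alpha_{\Omega_1}\geq\alpha_A$, we have $\alpha_A(E)+\beta_{\Omega_2}(\co E)\geq\nu_1(A)$, with equality for $E=\Conf Q$. Hence $H(A,\Omega_2)=\nu_1(A)$, and $m(v,\epsilon)=\nu_1([v])$. Symmetrically, $m(\epsilon,w)=\nu_2([w])$.

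\smallskip
\emph{Positivity.} For all clopen $E$ and $E'$,
\begin{align*}
\alpha_{v^-}(E)+\alpha_{v^+}(E')&\geq\alpha_{v^-}(E\cup E')+\alpha_{v^+}(E\cap E'),\\
\beta_{w^-}(\co E)+\beta_{w^+}(\co{E'})&\geq\beta_{w^+}(\co{E\cup E'})+\beta_{w^-}(\co{E\cap E'}),
\end{align*}
because the left sides exceed the right sides by $\alpha_{[v]}(E'\setminus E)$ and $\beta_{[w]}(E\setminus E')$ respectively. Add the two lines. The right side is at least $H(v^-,w^+)+H(v^+,w^-)$, and the infimum of the left side over $E,E'$ is $H(v^-,w^-)+H(v^+,w^+)$. Thus $m(v,w)\geq0$.

\smallskip
By \eqref{eq:chain}, both sums in \eqref{eq:add} telescope to $m(v,w)$. Fact~\ref{fac:ext} therefore gives a probability measure $\gamma_c$ with $\gamma_c([v]\times[w])=m(v,w)$, and its marginals are $\nu_1$ and $\nu_2$.

\smallskip
\emph{Agreement.} Suppose that $F_1(c,s)$ and $F_2(c,s')$ differ at a cell $z$. Let $D$ be the clopen set of configurations whose state at $z$ is $F_1(c,s)_z$. By locality, there are cylinders $[v]\ni s$ and $[w]\ni s'$ with $F_1(c,[v])\subseteq D$ and $F_2(c,[w])\subseteq\co D$. In \eqref{eq:H}, the parts of $E$ inside and outside $D$ can be chosen independently, so
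\[H=H_D+H_{\co D},\qquad\text{where}\quad H_D(A,B)=\inf_E\,\bigl(\alpha_A(D\cap E)+\beta_B(D\cap\co E)\bigr).\]
As $\beta_{[w]}(D)=0$, we have $H_D(\cdot,w^+)=H_D(\cdot,w^-)$. As $\alpha_{[v]}(\co D)=0$, we have $H_{\co D}(v^+,\cdot)=H_{\co D}(v^-,\cdot)$. The terms of \eqref{eq:m} thus cancel in pairs, and $\gamma_c([v]\times[w])=0$. There are only countably many pairs of words, so the set where the images differ is $\gamma_c$-null.
\end{proof}

The uniformity of $\nu_1$ and $\nu_2$ was never used. The same proof therefore covers the Bernoulli and shift-invariant sources suggested at the end of \cite{AST13}, and indeed any Borel laws on $\Omega_1$ and $\Omega_2$.

The following remark plays no role in the proof, but it makes the link with earlier work precise. Let $\mu$ be the common law of the images, and let $p_A$ and $q_B$ be the densities of $\alpha_A$ and $\beta_B$ with respect to $\mu$. Approximating $\{p_A\leq q_B\}$ in measure by clopen sets gives $H(A,B)=\int\min(p_A,q_B)\,d\mu$, which is the expression used in \cite{DKQ,Ansari}. Formula \eqref{eq:H} reaches this number without knowing that the densities exist.

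\subsection{Dependence upon the configuration}

A limit point has to be chosen separately for each $c$, whereas a formula treats all configurations together.

\begin{corollary}\label{cor:borel}
If $\STOC{F_1}=\STOC{F_2}$, the couplings can be chosen so that $c\mapsto\gamma_c([v]\times[w])$ is a Borel function for all words $v,w$.
\end{corollary}
\begin{proof}
For fixed clopen $A,B,E$, the number $\alpha_A(E)+\beta_B(\co E)$ depends on finitely many cells of $c$. So \eqref{eq:H} is a countable infimum of continuous functions of $c$, and \eqref{eq:m} is Borel.
\end{proof}

One might hope to simplify further, and to compute each $\gamma_c([v]\times[w])$ from a finite part of $c$. The next example rules this out for every construction. It borrows the telescoping sum of the \textsc{Parity} automaton of \cite{AST13}.

\begin{proposition}\label{prop:discont}
There are one-dimensional stochastic CA with $\STOC{F_1}=\STOC{F_2}$ such that, whichever measure $\gamma_c$ is chosen to couple them on each $c$, the function $c\mapsto\gamma_c\{(s,s'):s_0=s'_0\}$ is not continuous.
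\end{proposition}
\begin{proof}
Take $Q=\{0,1,\#\}$ and $R_1=R_2=\{0,1\}$. With sums modulo $2$, let
\[F_1(c,s)_z=\begin{cases}s_z+s_{z+1}&\text{if }c_z=\#,\\ s_z&\text{otherwise,}\end{cases}
\qquad
F_2(c,s)_z=\begin{cases}s_z+s_{z+1}&\text{if }c_z=\#,\\ s_z+c_z&\text{otherwise.}\end{cases}\]
Fix $c$, an interval $\{a,\ldots,b\}$ and the value of $s_{b+1}$. For either automaton, solving from right to left shows that each binary image on the interval comes from exactly one word $s_a\cdots s_b$. Hence $\STOC{F_1}(c)$ and $\STOC{F_2}(c)$ are both uniform on $\{0,1\}^\ZZ$.

Now let $c$ hold $e\in\{0,1\}$ at a cell $n\geq1$, and $\#$ elsewhere. Over the cells $0,\ldots,n$, the states of $F_1(c,s)$ add up to $s_0$, and those of $F_2(c,s')$ add up to $s'_0+e$. So $\gamma_c\{s_0=s'_0\}$ equals $1$ if $e=0$, and $0$ if $e=1$. In both cases $c$ tends to the all-$\#$ configuration as $n$ grows.
\end{proof}

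\section{Recap of the Available Proofs}
\label{sec:recap}

Every proof needs a way to specify a measure, such as Fact~\ref{fac:ext}. The table lists what each one needs in addition.

\begin{center}\small
\begin{tabular}{lll}
\bfseries Proof & \bfseries Intermediate object & \bfseries Further existence theorem\\
\toprule
Interval matching \cite{AST13} & sequence of partial couplings & compactness of the space of measures\\
\midrule
Independence given a window & sequence of couplings & compactness of the space of measures\\
\midrule
Gluing \cite{Villani} & conditional distributions & disintegration or Radon--Nikodym\\
\midrule
Duality \cite{Strassen} & linear functional & Hahn--Banach\\
\midrule
This paper & the numbers $H(A,B)$ & none\\
\bottomrule
\end{tabular}
\end{center}

This is the sense in which the present proof is simpler. The second and third arguments are also short on the page, once the theorem in the last column is granted. The argument of Section~\ref{sec:proof} is complete as it stands, and its three verifications use only Boolean operations on sets and inequalities between real numbers.

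\section{Open Problems}
\label{sec:open}

Theorem~\ref{thm:coupling} asks for no locality of the coupling, and formula \eqref{eq:m}, which depends on an enumeration of the cells, provides none. Call a family $(\gamma_c)$ \emph{local} if both sources are computed by local rules from $c$ and from a third uniform source. A local family is continuous in $c$, so by Proposition~\ref{prop:discont} it need not exist. The analogous problem of finding a Markovian coupling of two Markov chains with a common image chain is treated in \cite{CHR}. For stochastic CA with $\STOC{F_1}=\STOC{F_2}$, we leave the following questions:
\begin{itemize}
\item Which pairs admit a local family of couplings?
\item Is the existence of a local family decidable in dimension $1$?
\item Is the existence of a continuous family decidable in dimension $1$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ansari}
J.~Ansari. On a copula product characterizing independence and perfect functional dependence. arXiv:2604.09950, 2026.

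\bibitem{AST12}
P.~Arrighi, N.~Schabanel and G.~Theyssier. Intrinsic simulations between stochastic cellular automata. In \emph{AUTOMATA \& JAC 2012}, EPTCS, 2012. arXiv:1208.2763.

\bibitem{AST13}
P.~Arrighi, N.~Schabanel and G.~Theyssier. Stochastic cellular automata: correlations, decidability and simulations. \emph{Fundamenta Informaticae} 126, 2013. arXiv:1304.7185.

\bibitem{Bertucci}
C.~Bertucci. Analysis on spaces of measures. arXiv:2607.19939, 2026.

\bibitem{CHR}
E.~T.~Crane, A.~E.~Holroyd and E.~G.~Russell. Coupling Markov chains with a common image chain. arXiv:2604.12853, 2026.

\bibitem{DallAglio}
G.~Dall'Aglio. Sulla compatibilit\`a delle funzioni di ripartizione doppia. \emph{Rendiconti di Matematica e delle sue Applicazioni} 18:385--413, 1959.

\bibitem{DKQ}
F.~Durante, E.~P.~Klement and J.~J.~Quesada-Molina. Copulas: compatibility and Fr\'echet classes. arXiv:0711.2409, 2007.

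\bibitem{Strassen}
V.~Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36:423--439, 1965.

\bibitem{Topkis}
D.~M.~Topkis. Minimizing a submodular function on a lattice. \emph{Operations Research} 26:305--321, 1978.

\bibitem{Villani}
C.~Villani. \emph{Topics in Optimal Transportation}. Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\bibitem{deVink}
E.~de~Vink. On a functor for probabilistic bisimulation and the preservation of weak pullbacks. Technical report, Vrije Universiteit Amsterdam, 1998.

\end{thebibliography}

\end{document}
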